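\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cz}{\mathbb C}
\newcommand{\kt}{\kappa^{\mathrm t}}
\newcommand{\hD}{\widehat D}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\saw}[1]{\left(\!\left(#1\right)\!\right)}

\begin{document}

\title[The eta invariant for every fiber radius]
{The eta invariant over cofinite quotients of $\PSL$ for every fiber radius}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the eta invariant of the Dirac operator on a noncompact cofinite quotient of $\PSL$, for every radius of the circle fibers, every spin structure and every flat unitary twist. We show that the eta function is always regular at the origin, and we find its exact set of poles whenever the operator is Fredholm. Regularity at the origin fails on another complete manifold of finite volume with the same local geometry.
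\end{abstract}

\maketitle

\section{Introduction}

The eta invariant of Atiyah, Patodi and Singer \cite{APS} measures the asymmetry of the spectrum of a Dirac operator. On the total space of a fibration of closed manifolds its \emph{adiabatic limit}, in which the fibers shrink, is described by theorems of Bismut and Cheeger \cite{BC} and Dai \cite{Dai}. For circle bundles and Seifert fibrations more is known. The limit was evaluated by Zhang \cite{Zhang} and Goette \cite{Goette}. The invariant itself was computed by Hitchin \cite{Hitchin} for Berger spheres, by Seade and Steer \cite{SS} for compact quotients of $\PSL$, by Nicolaescu \cite{Nic} for closed Seifert three-manifolds, and recently by Savale \cite{Savale} for circle bundles over Fano manifolds.

The noncompact problem was taken up by Loya, Moroianu and Park \cite{LMP}. Let $X$ be the quotient of $\PSL$ by a cofinite Fuchsian group. It fibers in circles over a hyperbolic surface $\Sigma$ of area $V$ with $\kappa\ge1$ cusps, and possibly with cone points. Let $D_r$ be the Dirac operator of the metric in which the fibers are scaled by $r>0$. Since $D_r$ may have continuous spectrum, its eta function $\eta(D_r,s)$ is defined by a regularized trace. In \cite[Theorem 1.2]{LMP} the surface is smooth, the spin structure is trivial along the fiber, and $r$ is small. That theorem says that $\eta(D_r,s)$ is meromorphic, with at most a double pole at $1$ and at most simple poles at $2,0,-1,-2,\dots$, and it gives the limit as $r\to0$ of the regular part at $s=0$. The value for $r>0$ is left there as an open problem. The results of \cite{Park,LMP2} on hyperbolic and conformal cusps do not apply to it, because the fibers of $X$ do not shrink along the ends.

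In this paper we solve the problem for all $r>0$ and all spin structures. We also allow cone points, and an arbitrary unitary representation $\rho:\pi_1(X)\to \mathrm U(d)$. Spin structures correspond to $d=1$ and $\rho$ with values in $\{\pm1\}$. The class of the fiber is central, so after splitting $\rho$ we may assume that it acts by a scalar
\[
-e^{2\pi i\vartheta},\qquad 0\le\vartheta<1 .
\]
A spin structure is trivial along the fiber if $\vartheta=\frac12$, and nontrivial if $\vartheta=0$.

Let $\mathcal P$ be the list of the $d\kappa$ numbers $\alpha\in[0,1)$ such that the $e^{2\pi i\alpha}$ are the eigenvalues of $\rho$ around the cusps. Let $\mathcal E$ be the list of pairs $(q,\beta)$ in which $q$ is the order of a cone point and $e^{2\pi i\beta}$ runs over the $d$ eigenvalues of $\rho$ along the fiber above it. Orientations are fixed in Section \ref{s:Dirac}. Write $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$ and $\saw x=0$ for $x\in\Z$, and put
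\[
\kt=\#\{\alpha\in\mathcal P:\alpha=0\},\qquad
S=\sum_{\alpha\in\mathcal P}\saw\alpha,\qquad
L=\sum_{\alpha\in\mathcal P,\ \alpha\ne0}\log(2\sin\pi\alpha).
\]
For a spin structure, $\kt$ is the number of cusps along which it is trivial, $S=0$, and $L=(\kappa-\kt)\log2$. Our first result describes the poles.

\begin{theorem}\label{t:poles}
For every $r>0$ and every $\rho$, the function $\eta(D_r,s)$ is meromorphic on $\cz$ and regular at $s=0$. Moreover:
\begin{enumerate}
\item Its principal part at $s=1$ is
\[
\frac{r^2}{4\sqrt{1+r^2}}\left(-\frac{\kt}{(s-1)^2}
+\frac{\kt\big(1+\log2-\frac12\log(1+r^2)\big)-L}{s-1}\right).
\]
\item At $s=1-2n$, $n\ge1$, it has at most a simple pole, with residue
$\dfrac{\kt\,(r/2)^{2n+2}}{2n(2n+1)\sqrt{1+r^2}}$.
\item At $s=-2n$, $n\geq1$, it has a simple pole with strictly negative residue.
\end{enumerate}
If $D_r$ is Fredholm, there are no other poles. Otherwise any other pole is simple and lies in $\{2,4,6,\dots\}\cup\{\frac12,\frac32,\frac52,\dots\}$.
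\end{theorem}

In the setting of \cite{LMP} the operator is Fredholm, so the possible poles at $0$ and $2$ never occur. The set of poles there is exactly $\{1,-1,-2,-3,\dots\}$ if $\kt>0$, and $\{1,-2,-4,\dots\}$ if $\kt=0$.

The second and main result is the value $\eta(D_r):=\eta(D_r,0)$. Eigenvalues can cross zero as $r$ grows, so the formula contains a counting term $N(r)$. If the spectrum is discrete, $N(r)$ is the number of eigenvalues of $D_r$ in $[-\frac r2,0]$, those in the interior being counted twice. In general one adds a scattering phase, which is written out in Proposition \ref{p:N}. Put $\delta=1$ if $\vartheta=0$ and $\delta=0$ otherwise, and
\begin{equation}\label{e:eta0}
\eta_0(\rho)=\frac{dV}{2\pi}\Big(\vartheta^2-\vartheta+\frac16\Big)-2S\saw\vartheta
+2\sum_{(q,\beta)\in\mathcal E}\sum_{n=0}^{q-1}
\saw{\frac{n+\vartheta}{q}}\saw{\frac{n+\vartheta}{q}-\beta}.
\end{equation}

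\begin{theorem}\label{t:main}
For every $r>0$ and every $\rho$,
\begin{equation}\label{e:main}
\eta(D_r)=\eta_0(\rho)+\frac{dV}{48\pi}\,(r^4+2r^2)-\delta\,\frac{\kt}{\pi}\arctan r-N(r).
\end{equation}
If $\vartheta\ne0$, then $N(r)=0$ for $r^2<4\min(\vartheta,1-\vartheta)$. If $\vartheta=0$, then $N(r)\to\dim\ker_{L^2}D_\Sigma$ as $r\to0$, where $D_\Sigma$ is the induced twisted Dirac operator on $\Sigma$.
\end{theorem}

\begin{corollary}\label{c:spin}
Let $\Sigma$ be smooth of genus $g$, put $\chi=2-2g-\kappa$, and fix a spin structure on $X$.
\begin{enumerate}
\item If the spin structure is trivial along the fiber, then
\[
\eta(D_r)=\frac{\chi}{24}\,(2-2r^2-r^4)\qquad\text{for }0<r<\sqrt2 .
\]
For the left invariant spin structure this equality fails at $r=\sqrt2$.
\item If it is nontrivial along the fiber, then $\displaystyle\lim_{r\to0}\eta(D_r)=-\frac\chi6-\dim\ker_{L^2}D_\Sigma$.
\end{enumerate}
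\end{corollary}

As an example with cone points, the modular group with trivial $\rho$ gives $\eta(D_r)=(r^4+2r^2+98)/144$ for $r<\sqrt2$.

The comparison with \cite{LMP} involves a factor of two. In \cite[\S4]{LMP} the spinor trace of the odd heat kernel, which already sums over both spinor components, acts on functions twisted by $\rho\oplus\rho$. Each eigenvalue of $D_r$ is thereby counted twice, whereas we count it once. The limit $\chi/6$ stated there is thus the limit of \eqref{e:main} for $\rho\oplus\rho$.

Our last result shows that regularity at the origin does not follow from the local geometry and the finiteness of the volume.

\begin{theorem}\label{t:example}
For every $r>0$ there is a complete spin manifold of finite volume, locally isometric to $X$, whose Dirac operator $D$ has the following properties. Its spectrum is discrete, the series $\eta(D,s)=\sum_{\lambda\neq0}\sgn(\lambda)|\lambda|^{-s}$ continues meromorphically from $\Re(s)\gg0$ to $\Re(s)>0$, and
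\[
\lim_{s\downarrow0}\,s\,\eta(D,s)=\frac1{4\log(1+\sqrt2)} .
\]
\end{theorem}

Two devices come from the compact case. As in Nicolaescu's work \cite{Nic}, we pass to the shifted operator $D_r+\frac r2$, whose vertical and horizontal parts anticommute; the Dedekind--Rademacher sums in \eqref{e:eta0} arise as they do there. We undo the shift by a binomial expansion, in the manner of Hitchin \cite{Hitchin}. The regularized trace and the use of the Selberg trace formula follow \cite{LMP}. To evaluate the cusp contributions, we apply the trace formula in each weight and carry out the sum over the weights inside the orbital integrals.

Sections \ref{s:Dirac} and \ref{s:Selberg} set up the operator and the trace formula, and Section \ref{s:trace} treats the regularized trace and $N(r)$. The odd and even heat traces of the shifted operator are computed in Sections \ref{s:odd} and \ref{s:even}. Theorems \ref{t:poles} and \ref{t:main} are proved in Section \ref{s:eta}, and Theorem \ref{t:example} in Section \ref{s:example}.

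\section{Dirac operator and flat bundles}\label{s:Dirac}

Let $G$ be the universal cover of $\PSL$ and let $\Gamma\subset G$ be the preimage of the Fuchsian group. Then $X=\Gamma\backslash G$ and $\pi_1(X)=\Gamma$. Put
\[
C=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and $k_\theta=\exp(\theta C)$, $n_x=\exp(\frac x2(A+C))$, $a_y=\exp(\frac12\log y\, H)$. We use the left invariant metric in which $r^{-1}C,A,H$ are orthonormal. The area $V$ refers to the metric of curvature $-1$ on $\Sigma$.

The class of the fiber is the generator $k_\pi$ of the center of $G$, so $\rho(k_\pi)=-e^{2\pi i\vartheta}$. The stabilizer in $\Gamma$ of the $j$-th cusp is generated by $k_\pi$ and an element $p_j=g_jn_1g_j^{-1}$ with $g_j\in G$. The list $\mathcal P$ comes from the eigenvalues of the $\rho(p_j)$. The stabilizer of a cone point of order $q$ is generated by a conjugate of $k_{\pi/q}$, and $\mathcal E$ comes from the eigenvalues of $\rho$ on these generators.

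In the left invariant trivialization, twisted spinors are pairs of functions $f:G\to\cz^d$ with $f(\gamma x)=\rho(\gamma)f(x)$. With $Z=-iC$ and $2X_\pm=A\mp iH$, the Dirac operator is \cite[\S2]{LMP}
\begin{equation}\label{e:D}
D_r=\frac{2-r^2}{2r}+\begin{pmatrix}r^{-1}Z&2X_-\\-2X_+&-r^{-1}Z\end{pmatrix}.
\end{equation}
It is essentially self-adjoint because $X$ is complete. Throughout the paper we write
\[
a=\frac r2,\qquad b=\sqrt{1+r^2},\qquad c=\frac br>1,\qquad
\Lambda=2\vartheta+2\Z,\qquad \hD_r=D_r+a .
\]

Let $L^2_m$ be the space of square integrable equivariant functions of weight $m$, that is, with $f(xk_\theta)=e^{im\theta}f(x)$. The weights that occur are $m\in\Lambda+1$, and $X_\pm$ changes the weight by $\pm2$. Thus $\hD_r$ is the direct sum, over $\mu\in\Lambda$, of its restrictions to $L^2_{\mu-1}\oplus L^2_{\mu+1}$. On this block,
\begin{equation}\label{e:block}
\hD_r=\frac\mu r\begin{pmatrix}1&0\\0&-1\end{pmatrix}+Q_\mu,\qquad
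Q_\mu=\begin{pmatrix}0&2X_-\\-2X_+&0\end{pmatrix}.
\end{equation}
The Casimir operator $\Delta=-\frac14(A^2+H^2-C^2)$ satisfies $-4X_\mp X_\pm=4\Delta-1+(Z\pm1)^2$. The two summands in \eqref{e:block} anticommute, so on the block
\begin{equation}\label{e:square}
Q_\mu^2=\mu^2+4\Delta-1\ge0,\qquad \hD_r^2=c^2\mu^2+4\Delta-1\geq\mu^2/r^2 .
\end{equation}
The block $\mu=0$ is present exactly when $\vartheta=0$. Up to a constant factor, $Q_0$ is the operator $D_\Sigma$ of Theorem \ref{t:main}.

\section{Selberg trace formula in a fixed weight}\label{s:Selberg}

On $L^2_m$ the operator $\Delta$ is the Maass Laplacian of real weight $m$ with a unitary multiplier system of rank $d$. We recall its spectral theory from \cite[Chapter 9]{Hejhal}; see also \cite{Fischer}. It has eigenvalues $\lambda_j$ of finite multiplicity, with no finite accumulation point, and continuous spectrum $[\frac14,\infty)$ of multiplicity $\kt$. In the coordinates $g_jn_xa_yk_\theta$, the constant terms of the Eisenstein series form the $\kt\times\kt$ matrix $(y^s+y^{1-s}\Phi_m(s))e^{im\theta}$. The scattering matrix $\Phi_m(s)$ is holomorphic and unitary on $\Re(s)=\frac12$, and
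\[
w_m(\tau)=-\frac{(\det\Phi_m)'}{\det\Phi_m}\Big(\frac12+i\tau\Big)
\]
is real, even and analytic. Define a signed measure $\sigma_m$ on $\R$ by
\begin{equation}\label{e:sigma}
\int h\,d\sigma_m=\sum_jh(\lambda_j)+\frac14h\Big(\frac14\Big)\tr\Phi_m\Big(\frac12\Big)
+\frac1{4\pi}\int_\R h\Big(\frac14+\tau^2\Big)w_m(\tau)\,d\tau .
\end{equation}
This is the regularized trace of $h(\Delta)$ given by the Maass--Selberg relation. For fixed $m$, the total variation of $\sigma_m$ on $(-\infty,R]$ grows at most polynomially in $R$. Put
\[
T_m(t)=\int e^{-t(4\lambda-1)}\,d\sigma_m(\lambda),\qquad
f_t(u)=\frac1{2\pi}\int_\R e^{-4t\tau^2-i\tau u}\,d\tau=\frac{e^{-u^2/(16t)}}{4\sqrt{\pi t}} .
\]

\begin{proposition}[Selberg trace formula]\label{p:Selberg}
For $m\in\Lambda+1$ and $t>0$,
\begin{align*}
T_m(t)={}&\frac{dV}{32\pi t}\int_\R f_t(u)\frac{u\cosh(mu/2)}{\sinh(u/2)}\,du+\mathrm{Hyp}(t)\\
&+\sum_{(q,\beta)\in\mathcal E}\sum_{l=1}^{q-1}\frac{i\,e^{-2\pi il\beta}}{4q\sin(\pi l/q)}
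\int_\R f_t(u)\frac{e^{m(u/2+i\pi l/q)}}{\sinh(u/2+i\pi l/q)}\,du\\
&-\frac S2\int_\R f_t(u)\frac{\sinh(mu/2)}{\sinh(u/2)}\,du-Lf_t(0)+\kt U_m(t),
\end{align*}
where, with $\psi$ the digamma function,
\begin{gather*}
U_m(t)=\int_0^\infty f_t(u)\frac{1-\cosh(mu/2)}{2\sinh(u/2)}\,du+\frac14-f_t(0)\log2
-\frac1{2\pi}\int_\R e^{-4t\tau^2}\psi(1+i\tau)\,d\tau,\\
\mathrm{Hyp}(t)=\sum_{[\gamma]}\frac{\tr\rho(\gamma)\,\ell^0_\gamma}{2\sinh(\ell_\gamma/2)}\,f_t(\ell_\gamma).
\end{gather*}
Here $[\gamma]$ runs over the hyperbolic classes of the Fuchsian group, each lifted to a conjugate of some $a_y$, with length $\ell_\gamma$ and primitive length $\ell_\gamma^0$.
\end{proposition}

This is \cite[Chapter 9, Theorem 6.3]{Hejhal} for $h(\tau)=e^{-4t\tau^2}$, with the kernels written in terms of hyperbolic functions. The identity term is usually given as $dV/4\pi$ times
\[
\int_\R\frac{\tau h(\tau)\sinh2\pi\tau}{\cosh2\pi\tau+\cos\pi m}\,d\tau
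+\sum_{1\le l\le|m|,\ l\text{ odd}}(|m|-l)\,h\Big(\frac{i(|m|-l)}2\Big).
\]
This expression equals $-\int_\R f_t'(u)\cosh(mu/2)/\sinh(u/2)\,du$. For $|m|\le1$ that follows by Fourier inversion. It then holds in general, since both sides are even in $m$ and increase by $(m+1)h(i(m+1)/2)$ when $m\ge-1$ is replaced by $m+2$. The term $\mathrm{Hyp}(t)$ does not depend on $m$, and it is $O(e^{-\epsilon/t})$ as $t\to0$ for some $\epsilon>0$.

We shall need another form of $U_m$. Define the finite part
\begin{equation}\label{e:Pf}
\Pf\int_0^\infty\frac{\phi(u)}u\,du=\int_0^1\frac{\phi(u)-\phi(0)}u\,du+\int_1^\infty\frac{\phi(u)}u\,du,
\end{equation}
and let $\gamma_0$ be Euler's constant. We have $\psi(1+z)=-\gamma_0+\int_0^\infty\frac{1-e^{-zu}}{e^u-1}du$, $\Pf\int_0^\infty\frac{du}{e^u-1}=0$ and $\frac14=\frac12\int_0^\infty f_t$. Therefore
\begin{equation}\label{e:U}
U_m(t)=(\gamma_0-\log2)f_t(0)+\Pf\int_0^\infty f_t(u)\,\frac{1+\cosh(u/2)-\cosh(mu/2)}{2\sinh(u/2)}\,du .
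\end{equation}

We now compare adjacent weights.

\begin{lemma}\label{l:diff}
For $\mu\in\Lambda$ we have
$e^{-t\mu^2}\big(T_{\mu+1}(t)-T_{\mu-1}(t)\big)=I(\mu)-\frac\kt2\erf(\mu\sqrt t)$, where
\[
I(\mu)=\frac{dV\mu}{4\pi}-S+\sum_{(q,\beta)\in\mathcal E}\saw{\frac\mu{2q}-\beta}.
\]
\end{lemma}

\begin{proof}
Subtract the two instances of Proposition \ref{p:Selberg}. The terms independent of $m$ drop out. In each remaining integral the denominator cancels, and we use $e^{-t\mu^2}e^{\mu u/2}f_t(u)=f_t(u-4t\mu)$. The terms containing $V$, $S$ and $\kt$ give $dV\mu/4\pi$, $-S$ and $-\frac\kt2\erf(\mu\sqrt t)$. A pair $(q,\beta)$ gives
\[
\sum_{l=1}^{q-1}\frac{i\,e^{2\pi ilx}}{2q\sin(\pi l/q)},\qquad
x=\frac\mu{2q}-\beta .
\]
Here $qx\in\Z+\frac12$, because $e^{2\pi iq\beta}=-e^{i\pi\mu}$. On the $q$ such points modulo $1$ the sum has mean zero. Under $x\mapsto x+\frac1q$ it increases by $\frac1q$, or by $\frac1q-1$ if $x+\frac1{2q}\in\Z$. These properties characterize $\saw x$.
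\end{proof}

\begin{lemma}\label{l:scatt}
For $\mu\in\Lambda$ and real $\tau\ne0$,
\begin{equation}\label{e:scatt}
\Phi_{\mu+1}\Big(\frac12+i\tau\Big)=\frac{\mu-2i\tau}{\mu+2i\tau}\,\Phi_{\mu-1}\Big(\frac12+i\tau\Big),\qquad
w_{\mu+1}(\tau)-w_{\mu-1}(\tau)=\frac{4\kt\mu}{\mu^2+4\tau^2}.
\end{equation}
The total variation of $\sigma_{\mu+1}-\sigma_{\mu-1}$ is $O(1+|\mu|)$.
\end{lemma}

\begin{proof}
We have $X_+(y^se^{im\theta})=-i(s+\frac m2)y^se^{i(m+2)\theta}$. So $X_+$ maps the Eisenstein series of weight $m$ to $-i(s+\frac m2)$ times those of weight $m+2$. Comparing constant terms gives \eqref{e:scatt}.

By \eqref{e:square}, $X_+$ identifies the eigenspaces of $\Delta$ in the weights $\mu\mp1$, except at the eigenvalue $\lambda_*=(1-\mu^2)/4$. Hence $\sigma_{\mu+1}-\sigma_{\mu-1}$ is a point mass at $\lambda_*$ plus a measure on $[\frac14,\infty)$ of total variation at most $\kt$. Integrate $e^{-t(\mu^2+4\lambda-1)}$ against it. By Lemma \ref{l:diff}, the mass at $\lambda_*$ is $I(\mu)+O(1)$.
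\end{proof}

\section{Regularized trace and spectral side}\label{s:trace}

Put $x_\mu(\lambda)=(c^2\mu^2+4\lambda-1)^{1/2}$. By \eqref{e:square}, $x_\mu\ge|\mu|/r$ on the supports of $\sigma_{\mu\pm1}$. By \eqref{e:block}, the diagonal entries of $F(\hD_r)$ on the block $\mu$ are $F^+_\mu(\Delta)$ and $F^-_\mu(\Delta)$, where
\[
F_\mu^\pm=\frac12\Big(1\pm\frac\mu{rx_\mu}\Big)F(x_\mu)+\frac12\Big(1\mp\frac\mu{rx_\mu}\Big)F(-x_\mu).
\]
For $\mu=0$ we read $\mu/(rx_\mu)$ as $0$. Define signed measures $\nu_\mu$ and $\nu$, and the regularized trace, by
\begin{equation}\label{e:nu}
\int F\,d\nu_\mu=\int F_\mu^+\,d\sigma_{\mu-1}+\int F_\mu^-\,d\sigma_{\mu+1},\qquad
\nu=\sum_{\mu\in\Lambda}\nu_\mu,\qquad \Tr F(\hD_r)=\int F\,d\nu .
\end{equation}
The measure $\nu_\mu$ is supported in $|x|\ge|\mu|/r$, and the coefficients in $F^\pm_\mu$ lie in $[0,1]$. Lemma \ref{l:scatt} therefore shows that $|\nu|([-R,R])$ grows at most polynomially in $R$. The measure $\nu_0$, when present, is even and does not depend on $r$.

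For $F(x)=(x-a)e^{-t(x-a)^2}$ we obtain $\Tr(D_re^{-tD_r^2})$. The three terms of \eqref{e:sigma}, summed over the weights, are the three terms of the regularized trace in \cite[\S4]{LMP}, with the normalization explained in the introduction. If $\kt=0$, it is the ordinary trace. We set
\begin{equation}\label{e:etadef}
\eta(D_r,s)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{\frac{s-1}2}\Tr\big(D_re^{-tD_r^2}\big)\,dt .
\end{equation}
By \eqref{e:block} and \eqref{e:square}, $D_r$ is Fredholm exactly when $\kt=0$ or $c|\mu|>a$ for all $\mu\in\Lambda$. In that case the integral converges for $\Re(s)\gg0$. In general the integrals over $(0,1]$ and $[1,\infty)$ are continued separately, from a right and a left half-plane, and then added. Section \ref{s:eta} shows that this is possible.

The counting term of Theorem \ref{t:main} is
\begin{equation}\label{e:N}
N(r)=\nu(\{0\})+2\nu\big((0,a)\big)+\nu(\{a\}).
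\end{equation}

\begin{proposition}\label{p:N}
Let $n(r)$ be the number of $L^2$ eigenvalues of $D_r$ in $[-\frac r2,0]$ plus the number in $(-\frac r2,0)$, both with multiplicity. For $\mu\in\Lambda$ with $c|\mu|\le a$ put $\tau_\mu=\frac12(a^2-c^2\mu^2)^{1/2}$. Then
\begin{align*}
N(r)=n(r)&+\sum_{c|\mu|\le a}\frac1{2\pi}\int_0^{\tau_\mu}(w_{\mu-1}+w_{\mu+1})\,d\tau\\
&+\sum_{0<c|\mu|\le a}\left(\frac{1+\sgn\tau_\mu}4\tr\Phi_{\mu+1}\Big(\frac12\Big)
-\frac\kt\pi\arctan\frac{4\tau_\mu}{r^2}\right).
\end{align*}
\end{proposition}

\begin{proof}
The first term of \eqref{e:sigma} contributes to $\nu$ the counting measure of the eigenvalues of $\hD_r$. By \eqref{e:scatt}, the second contributes masses $\frac14\tr\Phi_{\mu+1}(\frac12)$ at $\pm c|\mu|$ if $\mu\ne0$. It contributes nothing if $\mu=0$, since $\Phi_1=-\Phi_{-1}$. On $x>0$ the third contributes the image, under $x=(c^2\mu^2+4\tau^2)^{1/2}$, of
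\begin{equation}\label{e:density}
\frac1{4\pi}\Big(w_{\mu-1}(\tau)+w_{\mu+1}(\tau)-\frac{4\kt\mu^2}{rx(\mu^2+4\tau^2)}\Big)d\tau,\qquad\tau>0 .
\end{equation}
For $\mu\ne0$ the last fraction is the $\tau$-derivative of $2\kt\arctan\big(2\tau/(rx)\big)$. Integration up to $x=a$ gives the formula.
\end{proof}

Fix $R>a$. For $\Re(s)\gg0$ define
\[
Z_j(s)=\int_{|x|>R}\sgn(x)^j|x|^{-s}\,d\nu(x),
\]
which depends only on the parity of $j$. The next two sections continue $Z_1$ and $Z_0$ to $\cz$.

\section{The shifted operator: odd part}\label{s:odd}

\begin{proposition}\label{p:odd}
The function $Z_1$ is meromorphic on $\cz$. Its only possible poles are simple ones at $s=2$ and $s=1$, with residues $-dVr^2/(4\pi)$ and $\kt r^2/(2b)$. Moreover,
\[
Z_1(0)+\int_{|x|\le R}\sgn(x)\,d\nu=\eta_0(\rho)-\delta\,\frac\kt\pi\arctan r .
\]
\end{proposition}

\begin{proof}
The even measure $\nu_0$ contributes to neither term on the left. The measure $\nu'=\sum_{\mu\ne0}\nu_\mu$ is supported away from $0$. So it suffices to find the poles and the value at $0$ of $\widehat\eta(s)=\int\sgn(x)|x|^{-s}d\nu'$, which differs from $Z_1(s)$ by an entire function. By \eqref{e:nu} and Lemma \ref{l:diff},
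\[
\int xe^{-tx^2}d\nu'=-\sum_{\mu\neq0}\frac\mu r\,e^{-t\mu^2/r^2}\Big(I(\mu)-\frac\kt2\erf(\mu\sqrt t)\Big).
\]
Insert $\erf(\mu\sqrt t)=\frac{2\mu\sqrt t}{r\sqrt\pi}\int_0^re^{-t\mu^2v^2/r^2}dv$ and take Mellin transforms. With $\zeta_\Lambda(s)=\sum_{\mu\ne0}|\mu|^{-s}$ this gives
\begin{equation}\label{e:etahat}
\widehat\eta(s)=-r^s\sum_{\mu\ne0}\frac{\sgn(\mu)I(\mu)}{|\mu|^s}
+\kt r^s\zeta_\Lambda(s)\,\frac{\Gamma(\frac s2+1)}{\sqrt\pi\,\Gamma(\frac{s+1}2)}\int_0^r(1+v^2)^{-\frac s2-1}dv .
\end{equation}

In terms of the Hurwitz zeta function, $\zeta_\Lambda(s)=2^{-s}(\zeta(s,\vartheta)+\zeta(s,1-\vartheta))$ if $\vartheta\ne0$, while $\zeta_\Lambda(s)=2^{1-s}\zeta(s)$ if $\vartheta=0$. Thus its only pole is at $s=1$, with residue $1$, and
\[
\zeta_\Lambda(0)=-\delta,\qquad \zeta_\Lambda(-1)=-2\Big(\vartheta^2-\vartheta+\frac16\Big),\qquad
\zeta_\Lambda(-2n)=0\quad(n\ge1).
\]
These zeros cancel the poles of $\Gamma(\frac s2+1)$. So the second term of \eqref{e:etahat} can have a pole only at $s=1$, where its residue is $\kt r^2/(2b)$. Its value at $0$ is $-\delta\frac{\kt}\pi\arctan r$.

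In the first term of \eqref{e:etahat}, the linear part of $I(\mu)$ gives $-\frac{dV}{4\pi}r^s\zeta_\Lambda(s-1)$. This accounts for the pole at $2$ and for the first term of \eqref{e:eta0}. The rest of $I(\mu)$ is a sum of periodic functions. For $\ell>0$, the sum of $\sgn(\mu)|\mu|^{-s}$ over the nonzero $\mu\in\ell(x+\Z)$ is entire, with value $-2\saw x$ at $s=0$. We apply this to $\Lambda$ for the constant $-S$, and to the progressions $2q(\frac{n+\vartheta}q+\Z)$, $0\le n<q$, for the pair $(q,\beta)$. The other two terms of \eqref{e:eta0} result.
\end{proof}

\section{The shifted operator: even part}\label{s:even}

The point of the next lemma is that the cusps contribute nothing of order $t^{-1/2}$ or $t^{-1/2}\log t$. We write $B_{2j}$ for the Bernoulli numbers.

\begin{lemma}\label{l:heat}
There are constants $c_j$, depending on $r$, such that as $t\to0$
\[
\Tr e^{-t\hD_r^2}\sim\frac{dVr}{16\sqrt\pi}\sum_{j\ge0}\frac{B_{2j}(4b^2)^j}{j!}\,t^{j-\frac32}
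+\frac{\kt\big(\log t+\gamma_0+2\log(2/b)\big)-2L}{8ct}+\sum_{j\ge0}c_jt^j .
\]
\end{lemma}

\begin{proof}
By \eqref{e:nu} the trace equals $\sum_\mu e^{-tc^2\mu^2}(T_{\mu-1}+T_{\mu+1})$. Proposition \ref{p:Selberg} and \eqref{e:U} give
\begin{equation}\label{e:sum}
\begin{split}
T_{\mu-1}+T_{\mu+1}={}&\frac{dV}{16\pi t}\int_\R f_t(u)e^{\mu u/2}\,u\coth\frac u2\,du+2\,\mathrm{Hyp}(t)\\
&+\sum_{(q,\beta)}\sum_{l=1}^{q-1}\frac{i\,e^{-2\pi il\beta}}{2q\sin(\pi l/q)}
\int_\R f_t(u)e^{\mu(u/2+i\pi l/q)}\coth\Big(\frac u2+\frac{i\pi l}q\Big)du\\
&-S\int_\R f_t(u)\sinh\frac{\mu u}2\coth\frac u2\,du+2\big(\kt(\gamma_0-\log2)-L\big)f_t(0)\\
&+\kt\Pf\int_0^\infty f_t(u)\Big(\coth\frac u4-\cosh\frac{\mu u}2\coth\frac u2\Big)du .
\end{split}
\end{equation}
Since $e^{-tc^2\mu^2+\mu u/2}f_t(u)=e^{-t\mu^2/r^2}f_t(u-4t\mu)$, we may sum over $\mu$ under the integrals, including the finite part \eqref{e:Pf}. Put
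\[
P_t(u)=\frac1{8ct}\,e^{-u^2/(16b^2t)}.
\]
Poisson summation and the identity $1-c^{-2}=b^{-2}$ give, for real $u$ and $\theta$,
\begin{equation}\label{e:Poisson}
f_t(u)\sum_{\mu\in\Lambda}e^{-tc^2\mu^2+\mu(u/2+i\theta)}
=P_t(u)\sum_{n\in\Z}e^{2\pi in\vartheta}\exp\frac{iu(\theta-\pi n)-(\theta-\pi n)^2}{4c^2t}.
\end{equation}
Call a quantity negligible if it is $O(e^{-\epsilon/t})$ as $t\to0$ for some $\epsilon>0$. For fixed $\theta\in(0,\pi)$ the sum over $n$ is negligible, uniformly in $u$. For $\theta=0$ it equals $1+R_t(u)$, where $R_t$ and $\partial_uR_t$ are negligible uniformly in $u$. Setting $u=0$ also shows that
\[
f_t(u)\sum_\mu e^{-tc^2\mu^2}=P_t(bu)(1+R_t(0)).
\]

The hyperbolic term is therefore negligible. So are the elliptic terms, because $\coth(\frac u2+\frac{i\pi l}q)$ is bounded. The term with $S$ becomes $-\frac S2\int P_t(u)(R_t(u)-R_t(-u))\coth\frac u2\,du$, which is negligible by the bound on $\partial_uR_t$. In the other terms we may drop $R_t$; for the finite part this follows from \eqref{e:Pf} and the same bound. Up to a negligible error the trace is thus
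\begin{multline}\label{e:reduced}
\frac{dV}{16\pi t}\int_\R P_t(u)\,u\coth\frac u2\,du+\frac{2\kt(\gamma_0-\log2)-2L}{8ct}\\
+\kt\Pf\int_0^\infty\Big(P_t(bu)\coth\frac u4-P_t(u)\coth\frac u2\Big)du .
\end{multline}

For the first integral we use the Taylor expansion $u\coth\frac u2\sim2\sum_j B_{2j}u^{2j}/(2j)!$ and
\[
\int_\R P_t(u)u^{2j}\,du=\frac{r\sqrt\pi}{2\sqrt t}\,\frac{(2j)!}{j!}\,(4b^2t)^j .
\]
This gives the first series of the lemma. Next, $\Pf\int_0^\infty e^{-u^2/y}u^{-1}du=\frac12(\log y-\gamma_0)$, and for $p>0$ the function $\coth(u/p)-p/u$ is smooth, bounded and odd. Hence, as $y\to0$,
\[
\Pf\int_0^\infty e^{-u^2/y}\coth\frac up\,du\sim\frac p2(\log y-\gamma_0)+\sum_{j\ge1}c_{p,j}\,y^j ,
\]
with integer powers only. We apply this with $(p,y)=(4,16t)$ and $(2,16b^2t)$. The last term of \eqref{e:reduced} is then $\kt(\log t-\gamma_0+\log(16/b^2))/(8ct)$ plus an asymptotic power series in $t$, and the lemma follows.
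\end{proof}

\begin{proposition}\label{p:even}
The function $Z_0$ is meromorphic on $\cz$. At $s=3-2j$, $j\ge0$, it has a simple pole with residue $\varrho_j>0$, and
\[
\varrho_0=\frac{dVr}{4\pi},\qquad\varrho_1=\frac{dVr(1+r^2)}{12\pi}.
\]
Its only other possible pole is $s=2$, with principal part
\[
\frac1{2c}\Big(-\frac\kt{(s-2)^2}+\frac{\kt\log(2/b)-L}{s-2}\Big).
\]
\end{proposition}

\begin{proof}
We have $\Gamma(\frac s2)Z_0(s)=\int_0^\infty t^{s/2-1}\int_{|x|>R}e^{-tx^2}d\nu\,dt$. The inner integral decays exponentially as $t\to\infty$, and it differs from $\Tr e^{-t\hD_r^2}$ by an entire function of $t$. Now use Lemma \ref{l:heat}. The poles produced by nonnegative integer powers of $t$ are cancelled by $1/\Gamma(\frac s2)$. The terms $t^{-1}\log t$ and $t^{-1}$ produce $-4(s-2)^{-2}$ and $2(s-2)^{-1}$. Since $1/\Gamma(\frac s2)=1+\frac{\gamma_0}2(s-2)+\cdots$, we get the stated principal part. The remaining terms give
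\[
\varrho_j=\frac{dVr}{8\sqrt\pi}\,\frac{B_{2j}(4b^2)^j}{j!\,\Gamma(\frac32-j)} .
\]
This is positive because $B_{2j}$ and $\Gamma(\frac32-j)$ have the same sign.
\end{proof}

\section{Eta function of $D_r$}\label{s:eta}

We now undo the shift. Write $(s)_k=s(s+1)\cdots(s+k-1)$.

\begin{lemma}\label{l:binomial}
The function $\eta(D_r,s)$ is well defined and meromorphic on $\cz$, and
\begin{equation}\label{e:binomial}
\eta(D_r,s)=J(s)+\sum_{k\ge0}\frac{(s)_k}{k!}\,a^kZ_{k+1}(s+k),
\end{equation}
where, for $\Re(s)<\frac12$,
\[
J(s)=\int_{|x|\le R,\ x\ne a}\sgn(x-a)|x-a|^{-s}\,d\nu(x).
\]
If $D_r$ is Fredholm, $J$ is entire. In general it has at most simple poles, which lie in $\{2,4,\dots\}\cup\{\frac12,\frac32,\dots\}$.
\end{lemma}

\begin{proof}
Split $\nu$ into its restrictions to $|x|\le R$ and $|x|>R$. Apart from a possible atom at $a$, the measure $\nu$ near $a$ is a finite sum of the densities \eqref{e:density}, and none is present if $D_r$ is Fredholm. A density with $c|\mu|<a$ is analytic in $x$ near $a$. One with $c|\mu|=a$ is $(x-a)_+^{-1/2}$ times an analytic function, since the $w_m$ are even. Taylor expansion at $a$ gives the assertions about $J$.

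The contribution of $|x|\le R$ to $\Tr(D_re^{-tD_r^2})$ is entire in $t$, so its integral over $(0,1]$ in \eqref{e:etadef} is meromorphic. By Fubini's theorem, both halves of the integral converge for $-1<\Re(s)<\frac12$, and together they contribute $J(s)$. The integral over $[1,\infty)$ is therefore meromorphic as well.

The contribution of $|x|>R$ decays exponentially as $t\to\infty$. For $\Re(s)\gg0$ it gives
\[
\int_{|x|>R}\sgn(x)|x|^{-s}(1-a/x)^{-s}\,d\nu(x),
\]
and the binomial series turns this into the sum in \eqref{e:binomial}. For $s$ in a compact set and $k$ large, $Z_{k+1}(s+k)$ is holomorphic and $O(R^{-k})$, while $(s)_k/k!$ grows at most polynomially in $k$. Since $a<R$, the sum is meromorphic on $\cz$, and its principal parts may be computed term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poles}]
By Propositions \ref{p:odd} and \ref{p:even}, the sum in \eqref{e:binomial} can have poles only at integers $s\le2$. We examine them in turn.

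At $s=2$ the terms $k=0,1$ have simple poles. Their total residue is $-dVr^2/(4\pi)+2a\varrho_0=0$.

At $s=1$ only $Z_1(s)+asZ_0(s+1)$ can be singular. Since $a/(2c)=r^2/(4b)$, its principal part is
\[
\frac{\kt r^2}{2b(s-1)}+\frac{r^2}{4b}\Big(-\frac\kt{(s-1)^2}+\frac{\kt\log(2/b)-\kt-L}{s-1}\Big).
\]
This is (1).

At $s=0$ the term $k=0$ is regular. For $k\ge1$, the function $Z_{k+1}(s+k)$ has at most a simple pole and $(s)_k$ vanishes. So $s=0$ is a regular point.

At $s=1-2n$ only $k=2n$ and $k=2n+1$ can contribute. For $k=2n$ the simple pole of $Z_1$ at $1$ is cancelled by the zero of $(s)_{2n}$. For $k=2n+1$ we have $(s)_k=-(2n-1)!\,(s+2n-1)+\cdots$. The double pole of $Z_0$ then leaves at most a simple pole, with residue $\frac{a^{2n+1}}{2n(2n+1)}\cdot\frac\kt{2c}$. This is (2).

At $s=-2n$ the terms with $k>2n$ are regular, since $(s)_k$ vanishes and the poles met are simple. The terms with even $k\le2n$ are also regular. The others give a simple pole with residue
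\[
-\sum_{k\text{ odd},\ k<2n}\binom{2n}k a^k\varrho_{n+(3-k)/2}<0 .
\]
This is (3). Any other pole of $\eta(D_r,s)$ is a pole of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
At $s=0$ the terms of \eqref{e:binomial} with $k\ge4$ vanish. The terms $k=1,2,3$ give
\[
a\varrho_1-\frac{a^2}2\cdot\frac{dVr^2}{4\pi}+\frac{a^3}3\varrho_0
=\frac{dV}\pi\Big(\frac{r^2+r^4}{24}-\frac{r^4}{32}+\frac{r^4}{96}\Big)=\frac{dV}{48\pi}(r^4+2r^2).
\]
By Proposition \ref{p:odd},
\[
J(0)+Z_1(0)=\eta_0(\rho)-\delta\,\frac\kt\pi\arctan r+\int_{|x|\le R}\big(\sgn(x-a)-\sgn x\big)\,d\nu .
\]
The last integral is $-N(r)$ by \eqref{e:N}, which proves \eqref{e:main}.

The measure $\nu_\mu$ does not contribute to $N(r)$ when $|\mu|/r>r/2$. If $\vartheta\ne0$ and $r^2<4\min(\vartheta,1-\vartheta)$, this holds for every $\mu$. If $\vartheta=0$ and $r<2$, only $\nu_0$ contributes. As $\nu_0$ does not depend on $r$, we get $N(r)\to\nu_0(\{0\})$. This equals $\dim\ker_{L^2}Q_0$ by the proof of Proposition \ref{p:N}.
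\end{proof}

\begin{proof}[Proof of Corollary \ref{c:spin}]
Take $d=1$, $V=-2\pi\chi$, $S=0$ and $\mathcal E=\emptyset$ in Theorem \ref{t:main}, with $\vartheta=\frac12$ or $\vartheta=0$. If $\rho$ is trivial and $r=\sqrt2$, the constant spinors lie in the kernel of \eqref{e:D}, and $c|\mu|>a$ for all $\mu$. Hence $N(\sqrt2)=n(\sqrt2)>0$.
\end{proof}

\section{Cusps with irrational holonomy}\label{s:example}

In this section we prove Theorem \ref{t:example}. Let $\Sigma$ be the sphere with three cusps and let $\xi=1/\sqrt2$. The only relation among the three cusp classes in $H_1(\Sigma)$ is that their sum is zero. So there is a homomorphism $\omega:\Gamma\to\R$ with
\[
\omega(k_\pi)=0,\qquad\omega(p_1)=\omega(p_2)=\xi,\qquad\omega(p_3)=-2\xi .
\]
Let $\gamma\in\Gamma$ act on $G$ by $x\mapsto\gamma xk_{-2\pi\omega(\gamma)}$. Right translation by $k_\theta$ is an isometry, and the action covers the usual one on the hyperbolic plane. The quotient $Y$ is therefore a circle bundle over $\Sigma$ which is complete, has finite volume, and is locally isometric to $X$.

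Right translation by $k_\theta$ lifts to spinors as $f(x)\mapsto\operatorname{diag}(e^{i\theta},e^{-i\theta})f(xk_\theta)$, and this defines a spin structure on $Y$. On spinors of weights $(\mu-1,\mu+1)$ the lift is multiplication by $e^{i\mu\theta}$. Hence the Dirac operator $D$ of $Y$ is the direct sum, over odd $\mu$, of the block $\mu$ of $D_r$ for the character $\rho_\mu=e^{2\pi i\mu\omega}$. For this character $\kt=0$, and $S$ and $L$ take the values
\[
S_\mu=2\saw{\mu\xi}-\saw{2\mu\xi},\qquad
L_\mu=2\log|2\sin\pi\mu\xi|+\log|2\sin2\pi\mu\xi| .
\]
Each block has discrete spectrum, and by \eqref{e:square} so does $D$. Since $\xi$ is a quadratic irrational, $L_\mu=O(\log(2|\mu|))$. The cusps now contribute Dirichlet series of the kind studied by Hecke \cite{Hecke}:
\[
\mathcal S(s)=\sum_{\mu\text{ odd}}\sgn(\mu)S_\mu|\mu|^{-s},\qquad
\mathcal L(s)=\sum_{\mu\text{ odd}}L_\mu|\mu|^{-s}.
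\]

\begin{lemma}\label{l:Hecke}
Both series continue holomorphically to $\Re(s)>0$. As $s\downarrow0$, we have $s\mathcal L(s)\to0$ and $s\mathcal S(s)\to1/(4\log(1+\sqrt2))$.
\end{lemma}

\begin{proof}
Let $\alpha=[a_0;a_1,a_2,\dots]$ be a quadratic irrational whose convergents have denominators $q_k$. Theorems of Beck \cite{Beck} and Borda \cite{Borda}, both stated in \cite[\S1]{Borda}, give respectively
\begin{gather*}
\frac1M\sum_{N=1}^M\sum_{n=1}^N\saw{n\alpha}=E(\alpha)\log M+O(1),\qquad
E(\alpha)=\lim_{k\to\infty}\frac{\sum_{l=1}^k(-1)^la_l}{12\log q_k},\\
\frac1M\sum_{N=1}^M\sum_{n=1}^N\log|2\sin\pi n\alpha|=\frac12\log M+O(\log\log M).
\end{gather*}
Let $v_n$ be either of the two summands, and let $E$ be the corresponding coefficient of $\log M$. Then $W(x)=\sum_{n\le x}(x-n)v_n=(E+o(1))x\log x$, and
\[
\sum_{n\geq1} v_nn^{-s}=s(s+1)\int_1^\infty W(x)x^{-s-2}\,dx .
\]
So the series continues to $\Re(s)>0$, and it is $(E+o(1))/s$ as $s\downarrow0$. The sum over odd $n$ is the series for $\alpha$ minus $2^{-s}$ times the series for $2\alpha$. It follows that
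\[
s\mathcal L(s)\to0,\qquad s\mathcal S(s)\to2\big(2E(\xi)-3E(2\xi)+E(4\xi)\big).
\]
From $\xi=[0;1,2,2,\dots]$ and $2\xi=[1;2,2,\dots]$ we get $E(\xi)=E(2\xi)=0$. For $4\xi=[2;1,4,1,4,\dots]$ we have $q_{2k}\asymp(1+\sqrt2)^{2k}$, so $E(4\xi)=1/(8\log(1+\sqrt2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $\nu$ be the counting measure of the eigenvalues of $D+a$, and define $Z_j$ as before. We sum \eqref{e:sum} against $e^{-tc^2\mu^2}$, now with $S_\mu$ and $L_\mu$ in place of $S$ and $L$. The identity term is unchanged. The hyperbolic terms are bounded by that of the trivial character, so their sum is negligible.

In the term with $S_\mu$ we write $\coth\frac u2=\frac2u+O(|u|)$. The $S_\mu$ are bounded, so by \eqref{e:Poisson} the remainder contributes $O(\int P_t(u)|u|\,du)=O(1)$. Also $\int_\R f_t(u)\frac2u\sinh\frac{\mu u}2\,du=\mu\int_0^1e^{t\mu^2v^2}dv$. Thus, as $t\to0$,
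\begin{multline*}
\Tr e^{-t(D+a)^2}=C_0t^{-3/2}+C_1t^{-1/2}-\sum_\mu\mu S_\mu\int_0^1e^{-t\mu^2(c^2-v^2)}dv\\
-\frac1{2\sqrt{\pi t}}\sum_\mu L_\mu e^{-tc^2\mu^2}+O(1)
\end{multline*}
for some constants $C_0,C_1$. In particular $\nu$ has polynomial growth. The two sums decay exponentially as $t\to\infty$, and the Mellin transform gives
\[
Z_0(s)=Z_*(s)-\mathcal S(s-1)\int_0^1(c^2-v^2)^{-s/2}dv
-\frac{\Gamma(\frac{s-1}2)}{2\sqrt\pi\,\Gamma(\frac s2)}\,c^{1-s}\mathcal L(s-1).
\]
Here $Z_*$ is meromorphic on $\Re(s)>0$, with simple poles at $3$ and $1$ only. The derivation of \eqref{e:etahat} works block by block, and it shows that
\[
Z_1(s)=-\frac V{4\pi}r^s\zeta_\Lambda(s-1)+r^s\mathcal S(s)+(\text{an entire function}).
\]

Formula \eqref{e:binomial} holds for $D$, with $J$ entire, and it continues $\eta(D,s)$ meromorphically to $\Re(s)>0$. The sum of its terms with $k\ge2$ is holomorphic near $s=0$. By Lemma \ref{l:Hecke}, the term $asZ_0(s+1)$ is $O(1)+O(|\mathcal L(s)|)=o(1/s)$ as $s\downarrow0$. Therefore $\eta(D,s)=r^s\mathcal S(s)+o(1/s)$, and the theorem follows from Lemma \ref{l:Hecke}.
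\end{proof}

\end{document}
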